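\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A coupling proof of the Poisson limit\\ for free point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
Ben Arous and Kargin \cite{BK} showed that the free point process of a normalized sample tends to a free Poisson random measure exactly when the normalized maximum tends to an extreme value law. We give a short proof by coupling. The sample is realized by range projections of a free Poisson process, and the convergence then follows from the triangle inequality in $L^{1}$. No cumulants, $R$-transforms or asymptotic freeness are used. We also correct the class of test functions in the original statement.
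\end{quotation}

\section{Introduction}

The large values of an i.i.d.\ sample can be studied through their maximum or through the point process that they form. Let $X_{1},X_{2},\ldots$ be independent with law $\mu$, and fix constants $a_{n}>0$ and $b_{n}$. The variables $X_{i,n}=(X_{i}-b_{n})/a_{n}$, $1\leq i\leq n$, have law $\mu_{n}(A)=\mu(a_{n}A+b_{n})$. Write $F_{n,0}$ for the distribution function of their maximum, and put $N_{n}=\sum_{i}\delta_{X_{i,n}}$. Up to an affine change of variable, the non-degenerate limits of $F_{n,0}$ are $G=e^{-\Lambda}$, where $\Lambda(x)=\infty$ for $x\leq\overline{x}$, and for $x>\overline{x}$
\begin{equation*}
\begin{array}{lll}
\text{Type I:} & \Lambda(x)=e^{-x}, & \overline{x}=-\infty;\\[2pt]
\text{Type II:} & \Lambda(x)=x^{-\alpha}, & \overline{x}=0;\\[2pt]
\text{Type III:} & \Lambda(x)=\max(-x,0)^{\alpha}, & \overline{x}=-\infty.
\end{array}
\end{equation*}
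Here $\alpha>0$. The matching limit of $N_{n}$ is the Poisson random measure whose intensity $\lambda$ on $(\overline{x},\infty)$ is given by $\lambda((x,\infty))=\Lambda(x)$; see \cite{R}.

Now let the $X_{i}$ be free self-adjoint operators with spectral distribution $\mu$. The maximum of the $X_{i,n}$ in the spectral order is the operator whose spectral projection for $(x,\infty)$ is $\bigvee_{i}1_{(x,\infty)}(X_{i,n})$. Let $F_{n,0}^{free}$ be its distribution function. Ben Arous and Voiculescu \cite{BV} found that the limit laws are now $G^{free}=(1-\Lambda)_{+}$. The counterpart of $N_{n}$ was introduced in \cite{BK}.

\begin{definition}
For each $n$, let $X_{1,n},\ldots,X_{n,n}$ be free self-adjoint variables, possibly unbounded. Their \emph{free point process} $M_{n}$ acts on bounded real Borel functions by
\begin{equation*}
\langle M_{n},f\rangle=\sum_{i=1}^{n}f(X_{i,n}).
\end{equation*}
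It \emph{converges weakly with respect to a class} $\mathcal{F}$ to a free Poisson random measure $M$ if, for each $f\in\mathcal{F}$, the distribution of $\langle M_{n},f\rangle$ tends weakly to that of $\int f\,dM$.
\end{definition}

Let $\mathcal{C}$ be the class of continuous functions on $\mathbb{R}$ that vanish on $(-\infty,x]$ for some $x>\overline{x}$ and have a finite limit at $+\infty$. These are the continuous functions of compact support in $(\overline{x},\infty]$, which are the test functions of the classical theory. The main theorem of \cite{BK} reads as follows.

\begin{theorem}
\label{thm1}
For any fixed constants $a_{n}>0$ and $b_{n}$, these four conditions are equivalent:\newline
(i) $F_{n,0}$ tends weakly to $G$;\newline
(ii) $F_{n,0}^{free}$ tends weakly to $G^{free}$;\newline
(iii) $N_{n}$ tends weakly, on $(\overline{x},\infty]$, to the Poisson random measure of intensity $\lambda$;\newline
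(iv) $M_{n}$ tends weakly, with respect to $\mathcal{C}$, to the free Poisson random measure of intensity $\lambda$.\newline
When they hold, (iv) extends to all bounded Borel functions that are continuous $\lambda$-almost everywhere and vanish on $(-\infty,x]$ for some $x>\overline{x}$.
\end{theorem}

Its substance is a statement about arbitrary arrays. Let $\mathcal{R}$ be a ring of sets, that is, a family closed under finite unions and differences. An $\mathcal{R}$\emph{-simple} function is a finite real linear combination of indicators of sets in $\mathcal{R}$. Let $\mathcal{F}(\mathcal{R})$ consist of those uniform limits of $\mathcal{R}$-simple functions that vanish outside some set in $\mathcal{R}$.

\begin{theorem}
\label{thm2}
For each $n$, let $X_{1,n},\ldots,X_{n,n}$ be free self-adjoint variables with a common distribution $\mu_{n}$. Let $M$ be a free Poisson random measure whose intensity is a Radon measure $\lambda$ on a Borel set $D\subseteq\mathbb{R}$. Let $\mathcal{R}$ be any ring of Borel subsets of $D$ of finite $\lambda$-measure. Then $M_{n}$ converges weakly to $M$ with respect to $\mathcal{F}(\mathcal{R})$ if and only if
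\begin{equation}
n\mu_{n}(A)\rightarrow\lambda(A)\qquad\text{for all }A\in\mathcal{R}.
\label{sets}
\end{equation}
\end{theorem}

Theorem 2 of \cite{BK} is the case where $\mathcal{R}$ consists of the Borel sets contained in compact subsets of $D$. Then $\mathcal{F}(\mathcal{R})$ is the class of all bounded Borel functions with compact support in $D$.

Our statements depart from the printed ones at two points, in both cases by necessity. First, \cite{BK} uses this last class, with $D=(\overline{x},\infty)$, in (iv) as well. Read that way, (iv) neither implies (i) nor follows from it. Second, the ``only if'' part of Theorem 2 is asserted there for all Borel $A\subseteq D$, which is more than compactly supported functions can detect. Counterexamples are given in Section \ref{sec5}.

The proof in \cite{BK} combines the free Poisson limit theorem with Speicher's multivariate limit theorem \cite[Theorem 13.1]{NS}, which makes the counts of disjoint sets asymptotically free. It passes to general functions through Weyl-type inequalities and Voiculescu's norm estimate for free sums. Bo\.{z}ejko, da Silva, Kuna and Lytvynov \cite{BSKL}, working with free cumulants, gave a much shorter proof when $\mu_{n}$ is a normalized restriction of $\lambda$. The cumulant method applies to general arrays too, since the $m$-th free cumulant of $\langle M_{n},f\rangle$ is $n\int f^{m}d\mu_{n}+O(1/n)$. It rests on the moment--cumulant formula over non-crossing partitions, on the theorem that mixed cumulants of free variables vanish, and on the cumulants of $\int f\,dM$.

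The proof below uses none of these tools. Its whole content is Lemma \ref{lem1} and Proposition \ref{prop1}, in which no mixed moment is computed. Run $n$ free Poisson processes for a short time. The range projections of each process increase with time, and so they can serve as the spectral projections of one sample point. Each process is close to its range projection. The sum of the projections is the free point process, and the sum of the processes is the limit.

The closest earlier work is Theorem 5.2 of \cite{BV}. The range projections of a free Poisson process are studied there, and the estimate $3t^{3/2}$ in our Lemma \ref{lem1} is taken from that proof, where it shows that the process and its range projections generate the same algebra. Gaxiola and Jaramillo \cite{GJ} obtain the Wasserstein bound $3\sum p_{i}^{3/2}$ for sums of free Bernoulli variables, which covers a single indicator function. Poisson approximation by coupling goes back to Hodges and Le Cam \cite{HL}, and couplings of non-commutative variables to Biane and Voiculescu \cite{BiV}. The step added here is to let one coupling serve a whole chain of sets. This removes the need to prove asymptotic freeness.

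Section \ref{sec2} lists the background that we use. Theorem \ref{thm1} is deduced in Section \ref{sec3} from the results of Section \ref{sec4}, which contains the coupling and can be read first. Section \ref{sec5} gives complements and the counterexamples.

\section{Preliminaries\label{sec2}}

\subsection{Free independence}

We work in von Neumann algebras with a faithful normal tracial state $E$. The distribution of a self-adjoint variable $T$ is the measure $A\mapsto E\,1_{A}(T)$. The norm $\|T\|_{1}=E|T|$ satisfies $|E(UTV)|\leq\|U\|\,\|T\|_{1}\|V\|$.

Unital subalgebras are \emph{free} if $E(T_{1}\cdots T_{m})=0$ whenever each $T_{j}$ is a centered element of one of them and neighboring factors come from different ones. Variables are free if the von Neumann algebras they generate are free. We use two basic consequences of the definition \cite{NS,VDN}. Disjoint groups of free variables generate free von Neumann algebras. The joint moments of free algebras are determined by the moments within each algebra; in particular, the distributions of free bounded self-adjoint variables determine that of their sum.

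\subsection{Free Poisson random variables}

The free Poisson law $\pi_{t}$ with parameter $t\geq0$ has mass $(1-t)_{+}$ at zero. The rest of its mass has density
\begin{equation}
\frac{\sqrt{4t-(x-1-t)^{2}}}{2\pi x},\qquad(1-\sqrt{t})^{2}<x<(1+\sqrt{t})^{2}.
\label{density}
\end{equation}
Its mean is $t$, by the formula for the area of a half-disc. We need only the atom, the support and the mean.

\subsection{Free Poisson random measure}

\begin{definition}
A \emph{free Poisson random measure} of intensity $\lambda$ assigns to each measurable set $A$ with $\lambda(A)<\infty$ a positive operator $M(A)$ of distribution $\pi_{\lambda(A)}$, in such a way that $M$ is finitely additive and its values on disjoint sets are free.
\end{definition}

Such measures exist \cite{V,BNT}, as the statements of both theorems presuppose.

The integral of a simple function is defined by linearity. If $g$ is simple, $|g|\leq\varepsilon1_{K}$ and $\lambda(K)<\infty$, then $\int g\,dM$ lies between $-\varepsilon M(K)$ and $\varepsilon M(K)$. The integral therefore extends, by continuity in the operator norm, to bounded Borel $f$ vanishing outside $K$. This agrees with the integral of \cite{BNT}, which is a limit in probability of the same sums. The maps $f\mapsto\int f\,dM$ and $f\mapsto\langle M_{n},f\rangle$ are linear and positive, with expectations $\int f\,d\lambda$ and $n\int f\,d\mu_{n}$. Splitting $f$ into positive and negative parts gives
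\begin{equation}
\Big\|\int f\,dM\Big\|_{1}\leq\int|f|\,d\lambda,\qquad
\|\langle M_{n},f\rangle\|_{1}\leq n\int|f|\,d\mu_{n}.
\label{L1}
\end{equation}

\section{Proof of Theorem 1\label{sec3}}

Put $\Lambda_{n}(x)=n\mu_{n}((x,\infty))$. We compare each of the four conditions with
\begin{equation}
\Lambda_{n}(x)\rightarrow\Lambda(x)\qquad\text{for all }x>\overline{x}.
\label{tails}
\end{equation}
By monotonicity, (\ref{tails}) also gives $\Lambda_{n}(x)\rightarrow\infty$ for $x\leq\overline{x}$.

\subsection{Conditions (i) and (iv)}

Since $F_{n,0}=(1-\Lambda_{n}/n)^{n}$ and $G$ is continuous, (i) is equivalent to (\ref{tails}).

Assume (\ref{tails}). On each half-line $K=(x,\infty)$ with $x>\overline{x}$, the finite measures $n\mu_{n}$ converge weakly to $\lambda$. So (\ref{sets}) holds on the ring $\mathcal{R}$ of Borel sets $A$ with $\inf A>\overline{x}$ and $\lambda(\partial A)=0$. Let $f$ be bounded, Borel, continuous $\lambda$-almost everywhere, and zero outside $K$. For all but countably many $u$ we have $\lambda(K\cap\{f=u\})=0$, and then $K\cap\{f>u\}\in\mathcal{R}$. Rounding $f$ on $K$ to a fine grid of such levels shows that $f\in\mathcal{F}(\mathcal{R})$. Theorem \ref{thm2} now gives (iv) and its stated extension.

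Conversely, by Lemma \ref{lem2} below, (iv) implies
\begin{equation}
n\int f\,d\mu_{n}\rightarrow\int f\,d\lambda\qquad\text{for all }f\in\mathcal{C},\ f\geq0.
\label{vague}
\end{equation}
Squeeze $1_{(x,\infty)}$ between piecewise linear members of $\mathcal{C}$. As $\Lambda$ is continuous on $(\overline{x},\infty)$, we get (\ref{tails}). Thus (i), (iv), (\ref{tails}) and (\ref{vague}) are equivalent.

\subsection{Conditions (ii) and (iii)}

These two equivalences are quoted in \cite{BK} from \cite{R} and \cite{BV}. We include the standard arguments for completeness.

Weak convergence of point processes is equivalent to convergence of their Laplace functionals \cite[Proposition 3.19]{R}. So (iii) says that
\begin{equation*}
\Big(1-\int(1-e^{-f})\,d\mu_{n}\Big)^{n}\rightarrow\exp\Big(-\int(1-e^{-f})\,d\lambda\Big)
\end{equation*}
for all non-negative $f\in\mathcal{C}$. Every non-negative member of $\mathcal{C}$ is a multiple of some such $1-e^{-f}$, so this is equivalent to (\ref{vague}).

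For (ii) we use the identity $F_{n,0}^{free}=(1-\Lambda_{n})_{+}$ of \cite[Corollary 3.3]{BV}, which is rederived in Section \ref{sec5}. It shows that (\ref{tails}) implies (ii), and that (ii) gives $\Lambda_{n}(x)\rightarrow\Lambda(x)$ wherever $\Lambda(x)<1$.

The remaining $x$ are reached by a convergence of types argument. Assume (ii) and fix an integer $k\geq1$. According to the type, let $\phi(x)$ be $x+\log k$, $k^{1/\alpha}x$ or $k^{-1/\alpha}x$, so that $\Lambda\circ\phi=\Lambda/k$. With $m=\lceil n/k\rceil$, define affine maps $\psi_{n}$ by $a_{n}\psi_{n}(x)+b_{n}=a_{m}\phi(x)+b_{m}$. Then
\begin{equation*}
\Lambda_{n}(\psi_{n}(x))=\frac{n}{m}\Lambda_{m}(\phi(x))\rightarrow\Lambda(x)\qquad\text{wherever }\Lambda(x)<k.
\end{equation*}
On the open interval $\{0<\Lambda<1\}$, both $\Lambda_{n}$ and $\Lambda_{n}\circ\psi_{n}$ tend to the strictly decreasing function $\Lambda$. Since $\Lambda_{n}$ is monotone, $\psi_{n}(x)\rightarrow x$ on that interval. The maps are affine, so this holds for all $x$. If $\Lambda(x)<k$ and $\delta>0$ is small, we thus have $\psi_{n}(x-\delta)\leq x\leq\psi_{n}(x+\delta)$ for large $n$, and all limit points of $\Lambda_{n}(x)$ lie in $[\Lambda(x+\delta),\Lambda(x-\delta)]$. Letting $\delta\rightarrow0$ and $k\rightarrow\infty$ gives (\ref{tails}). QED.

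\section{Proof of Theorem 2\label{sec4}}

\subsection{Weak convergence}

For bounded self-adjoint variables $S$ and $T$, put
\begin{equation*}
d(S,T)=\sup_{\theta\neq0}\frac{|Ee^{\mathrm{i}\theta S}-Ee^{\mathrm{i}\theta T}|}{|\theta|}.
\end{equation*}
This is a distance between their distributions, and convergence in $d$ implies weak convergence by L\'{e}vy's continuity theorem. When $S$ and $T$ lie in the same algebra,
\begin{equation}
d(S,T)\leq\|S-T\|_{1},
\label{dist}
\end{equation}
because $e^{\mathrm{i}\theta S}-e^{\mathrm{i}\theta T}=\mathrm{i}\theta\int_{0}^{1}e^{\mathrm{i}u\theta S}(S-T)e^{\mathrm{i}(1-u)\theta T}du$.

\subsection{The coupling for simple functions}

Let $\Pi$ be a free Poisson random measure on $\mathbb{R}$ with Lebesgue intensity. For $i=1,\ldots,n$ and $0\leq t\leq1$, define
\begin{equation*}
L_{i}(t)=\Pi((i,i+t]),\qquad R_{i}(t)=1_{(0,\infty)}(L_{i}(t)).
\end{equation*}
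Thus $R_{i}(t)$ is the range projection of $L_{i}(t)$.

\begin{lemma}
\label{lem1}
The projections $R_{i}(t)$ increase with $t$, and $ER_{i}(t)=t$. For $s,t\in[0,1]$,
\begin{equation}
\|R_{i}(t)-L_{i}(s)\|_{1}\leq3t^{3/2}+|t-s|.
\label{one}
\end{equation}
\end{lemma}

\textbf{Proof:} If $s\leq t$, then $0\leq L_{i}(s)\leq L_{i}(t)$. Hence $\ker L_{i}(t)\subseteq\ker L_{i}(s)$, which means $R_{i}(s)\leq R_{i}(t)$. The law $\pi_{t}$ puts mass $t$ outside zero, and by (\ref{density}) all of that mass is within $3\sqrt{t}$ of $1$. So $ER_{i}(t)=t$ and
\begin{equation*}
\|R_{i}(t)-L_{i}(t)\|_{1}=\int_{x>0}|1-x|\,\pi_{t}(dx)\leq3t^{3/2}.
\end{equation*}
Finally, $L_{i}(t)-L_{i}(s)$ is, up to sign, a positive operator of mean $|t-s|$. QED.

\begin{proposition}
\label{prop1}
Let $g=\sum_{k=1}^{r}c_{k}1_{A_{k}}$, where the $c_{k}$ are real and $A_{1}\subseteq\cdots\subseteq A_{r}$ are Borel subsets of $D$. If $n\geq\lambda(A_{r})$, then
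\begin{equation*}
d\Big(\langle M_{n},g\rangle,\int g\,dM\Big)\leq\sum_{k=1}^{r}|c_{k}|\Big(3n\mu_{n}(A_{k})^{3/2}+|n\mu_{n}(A_{k})-\lambda(A_{k})|\Big).
\end{equation*}
\end{proposition}

\textbf{Proof:} Put $p_{k}=\mu_{n}(A_{k})$, $q_{k}=\lambda(A_{k})/n$ and $v_{k}=c_{k}+\cdots+c_{r}$, with $A_{0}=\emptyset$. Consider
\begin{equation*}
S=\sum_{i=1}^{n}\sum_{k=1}^{r}c_{k}R_{i}(p_{k}),\qquad
T=\sum_{i=1}^{n}\sum_{k=1}^{r}c_{k}L_{i}(q_{k}).
\end{equation*}

\emph{$S$ is distributed as $\langle M_{n},g\rangle$.} By Lemma \ref{lem1}, the differences $R_{i}(p_{k})-R_{i}(p_{k-1})$, $1\leq k\leq r$, are mutually orthogonal projections with traces $\mu_{n}(A_{k}\setminus A_{k-1})$. The $i$-th inner sum in $S$ equals $v_{k}$ on the $k$-th of them and zero elsewhere, so it is distributed as $g(X_{i,n})$. It belongs to the von Neumann algebra generated by the variables $\Pi((i+p_{k-1},i+p_{k}])$, $1\leq k\leq r$. These intervals are disjoint as $i$ and $k$ vary, so the $n$ inner sums are free, just as the $g(X_{i,n})$ are.

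\emph{$T$ is distributed as $\int g\,dM$.} The sets $B_{k}=\bigcup_{i=1}^{n}(i,i+q_{k}]$ increase with $k$ and have length $\lambda(A_{k})$. Hence
\begin{equation*}
T=\sum_{k}v_{k}\Pi(B_{k}\setminus B_{k-1})\qquad\text{and}\qquad
\int g\,dM=\sum_{k}v_{k}M(A_{k}\setminus A_{k-1})
\end{equation*}
are sums of free variables whose distributions agree term by term.

The distance in question is therefore $d(S,T)\leq\|S-T\|_{1}$. Apply (\ref{one}) to each term of $S-T$. QED.

\subsection{Convergence for general test functions}

Assume (\ref{sets}), and let $f\in\mathcal{F}(\mathcal{R})$ vanish outside $K\in\mathcal{R}$. Given $\varepsilon>0$, choose an $\mathcal{R}$-simple $g$ with $|f-g|\leq\varepsilon1_{K}$. Write $g=\sum_{k=1}^{r}v_{k}1_{C_{k}}$ with disjoint $C_{k}\in\mathcal{R}$. Then $g$ has the form required in Proposition \ref{prop1}, with
\begin{equation*}
A_{k}=C_{1}\cup\cdots\cup C_{k}\in\mathcal{R},\qquad c_{k}=v_{k}-v_{k+1},\qquad v_{r+1}=0.
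\end{equation*}
By (\ref{sets}) the bound in that proposition tends to zero; note that $n\mu_{n}(A_{k})^{3/2}=O(n^{-1/2})$. By (\ref{L1}) and (\ref{dist}), replacing $g$ with $f$ changes the distance by at most $\varepsilon n\mu_{n}(K)+\varepsilon\lambda(K)$. So
\begin{equation*}
\limsup_{n\rightarrow\infty}d\Big(\langle M_{n},f\rangle,\int f\,dM\Big)\leq2\varepsilon\lambda(K).
\end{equation*}
As $\varepsilon$ is arbitrary, condition (\ref{sets}) is sufficient.

\subsection{The converse}

\begin{lemma}
\label{lem2}
Let $f\geq0$ be a bounded Borel function vanishing outside a subset of $D$ of finite $\lambda$-measure. If the distribution of $\langle M_{n},f\rangle$ tends weakly to that of $\int f\,dM$, then $n\int f\,d\mu_{n}\rightarrow\int f\,d\lambda$.
\end{lemma}

\textbf{Proof:} The distribution $\nu_{n}$ of $\langle M_{n},f\rangle$ has mean $m_{n}=n\int f\,d\mu_{n}$. Free variables are uncorrelated, so its variance is at most $n\int f^{2}d\mu_{n}\leq\|f\|_{\infty}m_{n}$. If $m_{n}\rightarrow\infty$ along a subsequence, then along it Chebyshev's inequality gives $\nu_{n}((-\infty,m_{n}/2])\leq4\|f\|_{\infty}/m_{n}\rightarrow0$, contrary to tightness. So the means are bounded, and with them the second moments. By uniform integrability, $m_{n}$ tends to the mean of the limit, which is $\int f\,d\lambda$. QED.

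Taking $f=1_{A}$ with $A\in\mathcal{R}$ shows that (\ref{sets}) is necessary, and Theorem \ref{thm2} is proved.

\section{Complements and examples\label{sec5}}

\subsection{Convergence of moments}

Theorem \ref{thm2} remains true if convergence in distribution is understood as convergence of moments. Necessity is then immediate from the first moment. For sufficiency, let $f$ vanish outside $K\in\mathcal{R}$. For large $n$ we have $p=\mu_{n}(K)\leq1/4$, so (\ref{density}) gives $R_{i}(p)\leq4L_{i}(p)$. Since $\langle M_{n},1_{K}\rangle$ is distributed as $\sum_{i}R_{i}(p)$, and $\sum_{i}L_{i}(p)$ has law $\pi_{np}$,
\begin{equation*}
\|\langle M_{n},f\rangle\|\leq\|f\|_{\infty}\Big\|\sum_{i}R_{i}(p)\Big\|\leq4\|f\|_{\infty}(1+\sqrt{np})^{2}.
\end{equation*}
The supports are thus uniformly bounded, and weak convergence gives convergence of all moments.

\subsection{The maximum and the order statistics}

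Let $p=\mu_{n}((x,\infty))$. The join of the free projections $1_{(x,\infty)}(X_{i,n})$ is the range projection of their sum, so it has the same trace as $\bigvee_{i}R_{i}(p)$. The latter is the range projection of $\sum_{i}L_{i}(p)$, and has trace $\min(np,1)$. This proves the identity $F_{n,0}^{free}=(1-\Lambda_{n})_{+}$ used in Section \ref{sec3}.

For real $k\geq0$, the $k$-th free order statistic of \cite{BK} has distribution function $F_{n,k}^{free}(x)=E\,1_{[0,k]}(\langle M_{n},1_{(x,\infty)}\rangle)$. Under the conditions of Theorem \ref{thm1},
\begin{equation*}
F_{n,k}^{free}(x)\rightarrow\pi_{\Lambda(x)}([0,k])\qquad\text{for }x>\overline{x},
\end{equation*}
which is the limit in Theorem 3 of \cite{BK}. For $k=0$ this is (ii). For $k>0$ it follows from the last assertion of Theorem \ref{thm1}, because $\pi_{\Lambda(x)}$ has no atom at $k$. For $x\leq\overline{x}$ the limit is zero, by the Chebyshev bound in the proof of Lemma \ref{lem2}.

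\subsection{The choice of test functions}

\begin{example}
Condition (i) does not give convergence for all bounded Borel functions of compact support.
\end{example}

Let $\mu$ be the law on the integers with $\mu((x,\infty))=1/\lfloor x\rfloor$ for $x\geq1$. Then (i) holds with $a_{n}=n$, $b_{n}=0$ and $\Lambda(x)=1/x$. Whatever constants are chosen, a single countable set $C$ carries all the $\mu_{n}$. For $A=[1,2]\setminus C$ we have $\langle M_{n},1_{A}\rangle=0$ for every $n$, while $M(A)$ has law $\pi_{1/2}$.

\begin{example}
Convergence for all bounded Borel functions of compact support in $(\overline{x},\infty)$ gives neither (i) nor $n\mu_{n}(A)\rightarrow\lambda(A)$ for every Borel set $A$.
\end{example}

Let $\mu$ be the average of $\delta_{1}$ and the uniform law on $[-1,0]$, and take $a_{n}=2/n$, $b_{n}=0$. Then $n\mu_{n}$ is Lebesgue measure on $[-n/2,0]$ plus an atom of mass $n/2$ at $n/2$. On each bounded set it eventually agrees with Lebesgue measure on $(-\infty,0]$, which is the intensity $\lambda$ of Type III with $\alpha=1$. By Theorem \ref{thm2}, $M_{n}$ converges with respect to all bounded Borel functions of compact support in $\mathbb{R}$. Yet $n\mu_{n}((0,\infty))\rightarrow\infty$, while $\lambda((0,\infty))=0$. Moreover, the classical maximum of $X_{1},\ldots,X_{n}$ equals $1$ with probability $1-2^{-n}$, so (i) fails for every normalization.

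\begin{thebibliography}{99}

\bibitem{BNT} O. E. Barndorff-Nielsen and S. Thorbj{\o}rnsen, The L\'{e}vy--It\^{o} decomposition in free probability, \emph{Probab. Theory Related Fields} 131 (2005), 197--228.

\bibitem{BK} G. Ben Arous and V. Kargin, Free point processes and free extreme values, \emph{Probab. Theory Related Fields} 147 (2010), 161--183; arXiv:0903.2672.

\bibitem{BV} G. Ben Arous and D. V. Voiculescu, Free extreme values, \emph{Ann. Probab.} 34 (2006), 2037--2059.

\bibitem{BiV} P. Biane and D. Voiculescu, A free probability analogue of the Wasserstein metric on the trace-state space, \emph{Geom. Funct. Anal.} 11 (2001), 1125--1138.

\bibitem{BSKL} M. Bo\.{z}ejko, J. L. da Silva, T. Kuna and E. Lytvynov, Approximation of a free Poisson process by systems of freely independent particles, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 21 (2018); arXiv:1603.00208.

\bibitem{GJ} M. T. Gaxiola and A. Jaramillo, Non-commutative law of rare events, arXiv:2608.22175 (2026).

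\bibitem{HL} J. L. Hodges and L. Le Cam, The Poisson approximation to the Poisson binomial distribution, \emph{Ann. Math. Statist.} 31 (1960), 737--740.

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{R} S. I. Resnick, \emph{Extreme Values, Regular Variation, and Point Processes}, Springer, 1987.

\bibitem{V} D. Voiculescu, Lectures on free probability theory, in \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}, Lecture Notes in Math. 1738, Springer, 2000, 279--349.

\bibitem{VDN} D. Voiculescu, K. Dykema and A. Nica, \emph{Free Random Variables}, CRM Monograph Series 1, American Mathematical Society, 1992.

\end{thebibliography}

\end{document}
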